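\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Cbar}{\overline{C}}

\title{Generic ideals, almost revlex ideals\\
and the strong Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moreno-Soc\'{\i}as conjecture predicts that an ideal generated by
$r$ general forms in $n$ variables has an almost revlex initial ideal.
Over a field of characteristic zero we prove three results.

1. Every Artinian quotient of $K[x_1,x_2,x_3]$ by general forms has the
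strong Lefschetz property. This answers a question of Harima and Wachi,
and proves the conjecture whenever $n\le3$ or $r\le4$.

2. For all $n$ and $r$ the conjecture holds up to degree $2d-5(n-1)$,
where $d$ is the least degree of a generator. For fixed $n$ and forms of
equal degree $d$, it holds in full for all but finitely many pairs
$(r,d)$ with $r>2^{n-1}$.

3. For all $n$ and $r$, Fr\"oberg's conjecture holds up to degree
$2d-2-\sqrt{d\log_2d}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The strong Lefschetz property (SLP for short) is one of the main tools
for determining generic initial ideals \cite{Cim,CP,HW}.
The first purpose of this paper is to establish it for any number of
general forms in three variables (Theorem~\ref{thm:slp}).
The second is to determine initial ideals of general forms in $n$
variables without assuming a Lefschetz property or a symmetry of the
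Hilbert function (Theorem~\ref{thm:nvar}).

Let $K$ be a field of characteristic zero, and give
$R=K[x_1,\ldots,x_n]$ the graded reverse lexicographic order.
By a {\it generic ideal} we mean an ideal $I=(f_1,\ldots,f_r)$ generated
by general forms of positive degrees $d_1\le\cdots\le d_r$.
Its initial ideal $\In(I)$ equals $\gin(I)$, and so is strongly stable.
A monomial ideal is {\it almost revlex} if, along with each minimal
generator, it contains all larger monomials of the same degree.
It is {\it almost revlex up to degree $t$} if this holds for the minimal
generators of degree at most $t$.
The Moreno-Soc\'{\i}as conjecture \cite{Mor,Par} says that $\In(I)$ is
almost revlex for every generic ideal $I$.

Harima and Wachi \cite{HW} proved that $\gin(J)$ is almost revlex if
$R/J$ is Artinian, $R/J$ and its successive general hyperplane sections
have the SLP, and the differences $\Delta^kh$ $(0\le k\le n-4)$ of its
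Hilbert function are quasi-symmetric.
Cho and Park \cite{CP} obtained a similar result.
Trung \cite{Tru} has recently determined exactly which Hilbert functions
can be allowed in this theorem.
To apply it to generic ideals one must still prove the Lefschetz
hypothesis. Harima and Wachi asked whether generic almost complete
intersections in three variables have the SLP, and observed that this
would settle the case $n=r=4$.
We answer their question, for any number of generators.

\medskip\noindent
\textbf{Theorem (see Theorems~\ref{thm:slp} and \ref{thm:small}).}
{\it If $I\subset K[x_1,x_2,x_3]$ is an Artinian generic ideal, then its
quotient ring has the SLP. The Moreno-Soc\'{\i}as conjecture holds, for
arbitrary degrees, if $n\le3$ or $r\le4$.}
\medskip

Cimpoea\c{s} \cite{Cim} proved the case $n=r=3$.
For $n=r\ge4$ the conjecture was known for rapidly increasing degrees
\cite{HW,CP,CG}; see also \cite{HSW} for four variables, and \cite{KY}
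for a test that applies to a given list of degrees.
Anick's theorem \cite{Ani} shows that, in three variables, multiplication
by a general form has full rank on $R/I$.
The theorem above replaces the general form by a power of a linear form.

For $n$ variables we count the standard monomials directly.

\medskip\noindent
\textbf{Theorem (see Theorem~\ref{thm:nvar} and Corollary~\ref{cor:many}).}
{\it For every generic ideal $I\subset R$, the ideal $\In(I)$ is almost
revlex up to degree $2d_1-5(n-1)$.
For fixed $n$, the Moreno-Soc\'{\i}as conjecture for $r$ forms of degree
$d$ holds for all but finitely many pairs $(r,d)$ with $r>2^{n-1}$.}
\medskip

We turn to Hilbert functions. Fr\"oberg \cite{Fro} conjectured that the
Hilbert series of $R/I$ is $\prod_i(1-z^{d_i})/(1-z)^n$, truncated before
its first non-positive coefficient.
This is known for $n\le3$ \cite{Fro,Ani} and for $r\le n+1$ \cite{Sta}.
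For forms of equal degree $d$ it was proved in degree $d+1$ by Hochster
and Laksov \cite{HL}. Boij, Dannetun and Lundqvist \cite{BDL} proved it
in degree $d+2$ for $d>2$, and up to degree $2d-1$ when $n$ is large
compared with $d$. See \cite{Nen,Wan} for further cases.

\medskip\noindent
\textbf{Theorem (see Theorem~\ref{thm:froberg}).}
{\it For all $n$ and $r\ge2$, Fr\"oberg's conjecture holds in every
degree $t$ with $t\le2d_2-n+1$ or $t\le2d_1-2-\sqrt{d_1\log_2d_1}$.}
\medskip

All three theorems come from counting the linear functionals on $R_t$
that vanish on $I_t$. Tangent vectors to a family of such functionals
vanish on the square of an ideal, a fact familiar from catalecticant
varieties \cite[Chapter~3]{IK}. We cut this ideal into slices, in the
spirit of the Horace method \cite{Hir}, and bound the squares of the
slices (Propositions~\ref{prop:key} and \ref{prop:two}).
We do not prove either conjecture in full. For $n\ge4$ and $r\ge5$ our
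results on $\In(I)$ stop below degree $2d_1$.

\section{Generic ideals in $K[x_1,x_2,x_3]$ and the SLP}

We begin with a dimension count that is valid in any number of variables,
and deduce a full-rank statement in low degrees
(Theorem~\ref{thm:rank}). We then remove the restriction on the degree
for $n=3$, which leads to Theorem~\ref{thm:slp}.

We may assume that $K$ is algebraically closed.
Unless stated otherwise, $n\ge2$.

\subsection{Linear functionals and $x_n$-slices}

Put $\Rbar=K[x_1,\ldots,x_{n-1}]=R/(x_n)$ and
\[
 N_a=\dim R_a,\qquad \Nbar_a=\dim\Rbar_a,\qquad
 N^s_a=N_a-N_{a-s}=\sum_{0\le k<s}\Nbar_{a-k}.
\]
For a graded ideal $J$ of $R$ or $\Rbar$, let $H_J$ denote the Hilbert
function of the quotient ring. All these numbers are zero in negative
degrees.

\begin{definition}
Let $J\subset R$ be a graded ideal. Its {\it $k$-th $x_n$-slice}
$J^{[k]}$ is the image of $J:x_n^k$ in $\Rbar$. For $s\ge0$ we put
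\[
 H^s_J(a)=\sum_{0\le k<s}H_{J^{[k]}}(a-k),\qquad
 D^s_J(t)=\sum_{0\le k<s}H_{(J^{[k]})^2}(t-k).
\]
\end{definition}

The slices increase with $k$, and multiplication by $x_n$ gives
\begin{equation}\label{eq:slice}
 H_J(a)=H_{J^{[0]}}(a)+H_{J:x_n}(a-1).
\end{equation}
Hence $H^s_J(a)=H_J(a)$ if $x_n^s\in J$ or $a<s$.

For $\phi$ in the dual space $R_t^*$, let $\Ann\phi$ be the ideal whose
component of degree $a$ is $\{u\in R_a \;;\; \phi(uR_{t-a})=0\}$.
For $J=\Ann\phi$ we have $H_J(a)=H_J(t-a)$.
Define $x_n^s\circ\phi\in R_{t-s}^*$ by $u\mapsto\phi(x_n^su)$.
Its annihilator is $J:x_n^s$.

\begin{lemma}\label{lem:tangent}
Let $Y\subset R_t^*$ be an irreducible variety, $\phi\in Y$ a general
point, and $J=\Ann\phi$. Then $\dim Y\le H_{J^2}(t)$, and
\[
 \dim Y\le D^s_J(t)+\dim(x_n^s\circ Y)\qquad(s\ge0).
\]
\end{lemma}

\begin{proof}
For $k+a+b=t$, consider the bilinear form $(u,v)\mapsto\phi(x_n^kuv)$ on
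$R_a\times R_b$. Its kernels are $(J:x_n^k)_a$ and $(J:x_n^k)_b$, and
its rank is constant on $Y$ near $\phi$.
The derivative of a family of bilinear forms of constant rank vanishes on
the product of the two kernels. So every tangent vector to $Y$ at $\phi$
vanishes on $x_n^k(J:x_n^k)^2$ in degree $t$.
The case $k=0$ gives the first inequality.

A tangent vector to the fibre of $Y\to x_n^s\circ Y$ also vanishes on
$x_n^sR_{t-s}$. Filtering by powers of $x_n$, we see that
$(x_n^s)+\sum_{k<s}x_n^k(J:x_n^k)^2$ has codimension at most $D^s_J(t)$
in degree $t$. This bounds the dimension of the fibre.
\end{proof}

\begin{lemma}\label{lem:count}
Fix a linear subspace $L\subset R_t^*$. Let $I$ be a generic ideal and
$q=\dim\{\phi\in L\;;\;\phi(I_t)=0\}$.
There is an irreducible variety $Y\subset L$ such that the annihilator
$J$ of a general point of $Y$ satisfies
\[
 q\le\dim Y-\sum_{i=1}^rH_J(t-d_i).
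\]
Moreover $J$ contains a form of degree $d_1$ not divisible by $x_n$.
\end{lemma}

\begin{proof}
Take a dense open set $\Omega\subset\prod_iR_{d_i}$ on which
$x_n\nmid f_1$, and over which the pairs $(f,\phi)$ with $\phi\in L$ and
$\phi(I_t)=0$ form a vector bundle of rank $q$.
Let $Y$ be the closure of the image of this bundle in $L$.
The fibre over a general $\phi\in Y$ is non-empty and lies in
$\prod_iJ_{d_i}$. Therefore
$\dim\Omega+q\le\dim Y+\dim\Omega-\sum_iH_J(d_i)$.
Finally $H_J(d_i)=H_J(t-d_i)$.
\end{proof}

\subsection{Squares of ideals and full rank in low degrees}

To use these lemmas we must bound $D^s_J$ in terms of $H_J$.
We first record a consequence of Macaulay's theorem, which says that
lex-segments have the least growth among spaces of forms of a given
degree and dimension.

\begin{lemma}\label{lem:growth}
Let $n\ge1$, let $J\subset R$ be a graded ideal, and put
$\delta(a)=H_J(a)/N_a$. If $b\ge0$, $\eta\ge0$ and $(1+\eta)b\le a$, then
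\[
 \delta(b)\ge\frac{(1+\eta)\delta(a)}{1+\eta\delta(a)}.
\]
In particular, $\delta$ is non-increasing.
\end{lemma}

\begin{proof}
We may assume $0\ne J_b\ne R_b$, so that $b\ge1$.
Put $\omega(a)=aH_J(a)/\dim J_a=a\delta(a)/(1-\delta(a))$.
It suffices to show $\omega(a)\le\omega(b)$, and by Macaulay's theorem
we may assume that $J$ is generated by a lex-segment of degree $b$.

We show by induction on $n+b$ that $\omega$ is non-increasing on $a\ge b$
for every non-zero ideal of this kind. If $J_b=R_b$, then $\omega=0$.
Otherwise, either $J=x_1J'$ with $J'$ generated by a lex-segment of
degree $b-1$, or $J$ agrees in degrees $\ge b$ with $(x_1)+J'$, where
$J'\ne0$ is generated by a lex-segment of degree $b$ in
$K[x_2,\ldots,x_n]$. Let $\omega'$ be the function attached to $J'$.
Since $aN_a=(a+n-1)N_{a-1}$, we have, respectively,
\[
 \omega(a)=n-1+\frac{a+n-1}{a-1}\,\omega'(a-1),\qquad
 \omega(a)=\frac{(n-1)\,\omega'(a)}{\omega'(a)+a+n-1}.
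\]
The first formula is read as $\omega(a)=n-1$ when $b=1$.
Both expressions are non-increasing in $a$.
\end{proof}

For a graded ideal $J\subset R$ and $k,a\ge0$ we write
\[
 \delta_k(a)=H_{J^{[k]}}(a)/\Nbar_a .
\]
This number is non-increasing in both $k$ and $a$.
In the weighted sums below, terms of weight zero are omitted.

\begin{lemma}\label{lem:parity}
For a graded ideal $Q\subset\Rbar$ and any integer $t$,
\[
 H_{Q^2}(t)\le\sum_{l=0}^{n-2}\binom{n-2}{l}
 H_Q\bigl(\lfloor(t-l)/2\rfloor\bigr),
\]
with equality when $Q=0$.
\end{lemma}

\begin{proof}
A monomial of degree $t$ in $\Rbar$ is uniquely of the form $u^2v$ or
$u^2vx_{n-1}$, with $v$ squarefree in $x_1,\ldots,x_{n-2}$.
If $\deg v=l$, then $\deg u=\lfloor(t-l)/2\rfloor$.
The monomial lies in $\In(Q^2)$ whenever $u\in\In(Q)$.
\end{proof}

The next lemma matches the slices in degree $t$ with those in a lower
degree $e$. The case $j>0$ is needed only in Section~\ref{sec:nvar}.

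\begin{lemma}\label{lem:coupling}
Let $e,j\ge0$, $s\ge1$ and $T\ge2e+4j+1$ be integers, with $j=0$ or
$s\le e+2$. Put
\[
 a_k=\lfloor(T-k)/2\rfloor,\qquad w_k=\Nbar_{a_k},\qquad v_k=\Nbar_{e-k}.
\]
Then $v_k/w_k$ is non-increasing for $0\le k\le T$.
For every graded ideal $J\subset R$ and every non-decreasing real
function $g$,
\begin{equation}\label{eq:coupling}
 \frac{\sum_{k<s}w_k\,g(\delta_k(a_k))}{\sum_{k<s}w_k}\le
 \frac{\sum_{i<s}v_i\,g(\delta_i(e-i+j))}{\sum_{i<s}v_i}.
\end{equation}
\end{lemma}

\begin{proof}
We have $a_k\ge e-k$ and $0\le a_k-a_{k+1}\le1$. The quotient
$\Nbar_{a-1}/\Nbar_a$ is at most $1$ and non-decreasing in $a\ge0$.
This gives the first assertion.

Let $\kappa$ and $\iota$ be random elements of $\{0,\ldots,s-1\}$, with
probabilities proportional to $w_k$ and $v_i$ respectively.
Realize both as non-decreasing functions of a single uniform random
variable. We claim that almost surely
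\[
 \iota\le\kappa\qquad\text{and}\qquad e-\iota+j\le a_\kappa .
\]
Then $\delta_\kappa(a_\kappa)\le\delta_\iota(e-\iota+j)$, and
\eqref{eq:coupling} follows by taking expectations.
In each claimed inequality the two sides are monotone in the same
direction, so it is enough to compare their distribution functions.
We use the elementary fact that a monotone ratio of weights gives such a
comparison. Thus $\iota\le\kappa$ follows from the first assertion.
It remains to prove
\begin{equation}\label{eq:tail}
 \Pr(a_\kappa\le p+j)\le\Pr(e-\iota\le p)\qquad(p<e).
\end{equation}

Suppose $j=0$. The variable $e-\iota$ has weights $\Nbar_a$ on
$e-s<a\le e$. The variable $a_\kappa$ has weights $m_a\Nbar_a$, where
$m_a$ is the number of elements of $\{T-2a-1,T-2a\}$ in $[0,s)$.
Since $T\ge2e+1$, the number $m_a$ is non-decreasing for $a\le e$, and it
vanishes for $a\le e-s$. This proves \eqref{eq:tail}.

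Suppose $j>0$. Define $a'_k=a_k-2j$ and $\kappa'$ using $T-4j$ in place
of $T$. Put $A=a'_0\ge e$ and
$\lambda=\prod_{l=1}^{n-2}\bigl(1+\frac{2j}{A+l}\bigr)$.
Then $w_k\ge\lambda\Nbar_{a'_k}$ for all $k\ge0$.
Now let $k<s$ satisfy $a_k\le p+j$. As $a_{2j}=A+j>p+j$, we can write
$k=k'+2j$ with $0\le k'\le e-1$. Then $a'_{k'}=a_k-j\le p$ and
$2a'_{k'}\ge2A-k'-1\ge A$. Hence
\[
 w_k=\Nbar_{a'_{k'}}\prod_{l=1}^{n-2}\Bigl(1+\frac{j}{a'_{k'}+l}\Bigr)
 \le\lambda\Nbar_{a'_{k'}} .
\]
It follows that $\Pr(a_\kappa\le p+j)\le\Pr(a'_{\kappa'}\le p)$,
and the case $j=0$ applies.
\end{proof}

\begin{proposition}\label{prop:key}
Let $J\subset R$ be a graded ideal, $e\ge0$, $s\ge1$ and $t\ge2e+n-1$.
Then
\[
 D^s_J(t)/N^s_t\le H^s_J(e)/N^s_e .
\]
\end{proposition}

\begin{proof}
For $0\le l\le n-2$, apply \eqref{eq:coupling} with $T=t-l$, $j=0$ and
$g(y)=y$. The right-hand side is $H^s_J(e)/N^s_e$.
Multiply by $\binom{n-2}{l}\sum_{k<s}w_k$ and sum over $l$.
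By Lemma~\ref{lem:parity} the multipliers add up to $N^s_t$, and the
left-hand sides add up to at least $D^s_J(t)$.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $I\subset R$ be a generic ideal, $s\ge1$ and $0\le t\le2d_1-n+1$.
Then
\[
 H_{I+(x_n^s)}(t)=\max\Bigl\{0,\;N^s_t-\sum_iN^s_{t-d_i}\Bigr\}.
\]
\end{theorem}

\begin{proof}
The inequality $\ge$ is clear. Apply Lemma~\ref{lem:count} to the space
$L$ of functionals vanishing on $x_n^sR_{t-s}$.
Then $q$ is the left-hand side, and $x_n^s\in J$.
Put $\theta=\dim Y/N^s_t\in[0,1]$. Since $t\ge2(t-d_i)+n-1$,
Lemma~\ref{lem:tangent} and Proposition~\ref{prop:key} give
$H_J(t-d_i)\ge\theta N^s_{t-d_i}$.
Hence $q\le\theta\,(N^s_t-\sum_iN^s_{t-d_i})$.
\end{proof}

\subsection{The SLP in three variables and initial ideals}

We now take $n=3$. The following variant of Proposition~\ref{prop:key}
allows one generator of small degree.

\begin{lemma}\label{lem:low}
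Let $0\le e\le a-2$, $t\ge2a-2$ and $s\ge t-a+2$.
Suppose that a graded ideal $J\subset K[x_1,x_2,x_3]$ contains $x_3^s$
and a form of degree $a$ not divisible by $x_3$.
Put $\Gamma=N^s_t-N_{t-a}$. Then $\Gamma\ge a^2$ and
\[
 D^s_J(t)-H_J(t-a)\le\Gamma\,H_J(e)/N_e .
\]
\end{lemma}

\begin{proof}
We use induction on $t$, and write $\delta(b)=H_J(b)/N_b$.
If $t=2a-2$, then $s\ge a$ and $\Gamma\ge N_{2a-2}-2N_{a-2}=a^2$.
Proposition~\ref{prop:key} gives
$D^s_J(t)\le N^s_t\delta(a-2)=H_J(a-2)+\Gamma\delta(a-2)$,
and $\delta(a-2)\le\delta(e)$.

Let $t\ge2a-1$. Put $Q=J^{[0]}\subset K[x_1,x_2]$ and
$\theta=H_Q(e)/(e+1)$. We claim that
\begin{equation}\label{eq:binary}
 H_{Q^2}(t)\le H_Q(t-a)+a\theta .
\end{equation}
If $Q_{t-a}=0$, then $\theta=1$ and the right-hand side is $t+1$.
Otherwise $Q_{t-a}$ and $Q_a$ are both non-zero. Counting leading
monomials gives $\dim Q_{t-a}Q_a\ge\dim Q_{t-a}+\dim Q_a-1$, so
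$H_{Q^2}(t)\le H_Q(t-a)+H_Q(a)$.
If $Q_e=0$, then $H_Q(a)\le a=a\theta$.
If $Q_e\ne0$, then $H_Q(a)\le H_Q(e)\le a\theta$.
This proves \eqref{eq:binary}.

The ideal $J'=J:x_3$ satisfies the hypotheses for $t-1$ and $s-1$, with
$\Gamma'=\Gamma-a$. In particular $\Gamma>\Gamma'\ge a^2$.
Define $\theta'$ by
$\Gamma'\theta'=D^{s-1}_{J'}(t-1)-H_{J'}(t-1-a)$.
By induction $\theta'N_b\le H_{J'}(b)$ for $b=e-1,e$.
Using $J\subset J'$ and \eqref{eq:slice}, we get
\[
 \theta'\le\delta(e),\qquad
 \theta+\tfrac e2\theta'\le\bigl(1+\tfrac e2\bigr)\delta(e).
\]
Since $D^s_J(t)=H_{Q^2}(t)+D^{s-1}_{J'}(t-1)$, it follows from
\eqref{eq:slice} and \eqref{eq:binary} that
\[
 D^s_J(t)-H_J(t-a)\le
 a\bigl(\theta+\tfrac e2\theta'\bigr)
 +\bigl(\Gamma'-\tfrac{ae}2\bigr)\theta'\le\Gamma\delta(e).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:three}
Let $f_1,\ldots,f_r$ be general forms in $R=K[x_1,x_2,x_3]$, and let
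$f_0=x_3^s$ have degree $d_0=s\ge1$. For each $t\ge0$, at least one of
the following holds:
\begin{itemize}
\item[(i)] $(f_0,\ldots,f_r)_t=R_t$,
\item[(ii)] every relation of total degree $t$ among $f_0,\ldots,f_r$ is
a combination of Koszul relations.
\end{itemize}
\end{proposition}

\begin{proof}
Both conditions are open, so we may specialize $f_1,\ldots,f_r$.
We may also discard those of degree greater than $t$.
If $r\le1$ the sequence is regular and (ii) holds; this covers $t=0$.
Let $r\ge2$, and use induction on $t$.
Call a pair of distinct indices $i,j\in\{0,\ldots,r\}$ {\it short} if
$d_i+d_j\le t+1$.

First suppose that no pair is short. Then $N^s_{t-d_i}=N_{t-d_i}$ for
$i\ge1$. It suffices to show that the map
$\bigoplus_{i\ge0}R_{t-d_i}\to R_t$ given by the $f_i$ has full rank.
If $t\le2d_1-2$, this is Theorem~\ref{thm:rank}.
Otherwise take $q$, $Y$ and $J$ as in the proof of that theorem.
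Lemma~\ref{lem:low} applies with $a=d_1$ and $e=t-d_i$, for each $i\ge2$.
Put $\theta=(\dim Y-H_J(t-a))/\Gamma$.
Lemma~\ref{lem:count} gives $\theta\ge0$, and Lemmas~\ref{lem:tangent}
and \ref{lem:low} give $\theta\le H_J(t-d_i)/N_{t-d_i}\le1$ for $i\ge2$.
Hence
\[
 q\le\theta\Bigl(\Gamma-\sum_{i\ge2}N_{t-d_i}\Bigr)
 \le\max\Bigl\{0,\;N_t-\sum_{i\ge0}N_{t-d_i}\Bigr\},
\]
as required.

Next suppose that $\{i,j\}$ is short. Put $\ell=x_1$ if $0\in\{i,j\}$,
and $\ell=x_3$ otherwise. Then $f_i,f_j,\ell$ is a regular sequence whose
quotient vanishes in degrees $\ge d_i+d_j-1$.
So, for $B=R/(f_i,f_j)$, the map $\times\ell:B_{t-1}\to B_t$ is
bijective. For $k\ne i,j$ take $f_k=\ell g_k$, where $g_k$ is general if
$k\ge1$, and $g_k=x_3^{s-1}$ if $k=0$. The two maps
\[
 (f_k):\bigoplus_{k\ne i,j}B_{t-d_k}\to B_t,\qquad
 (g_k):\bigoplus_{k\ne i,j}B_{t-d_k}\to B_{t-1}
\]
have the same kernel and isomorphic cokernels.
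If some $g_k$ is constant, then (i) holds.
Otherwise $f_i,f_j,(g_k)$ is a sequence of the same kind as before.
We call it the reduction along $\{i,j\}$.
Condition (i) for the reduction in degree $t-1$ implies (i) for the
original sequence in degree $t$.

Suppose that some short pair $\{k,l\}$ is disjoint from $\{i,j\}$.
It remains short after the reduction, and we reduce again along it.
Now $t$ has dropped by two and each of the four degrees by one, so both
pairs are short again. Repeating this, we reach a constant form, and (i)
holds.

Suppose finally that there is no such pair. By induction we may assume
that the reduction satisfies (ii) in degree $t-1$.
Then the kernel of $(g_k)$ is spanned by Koszul relations with
coefficients in the spaces $B_{t+1-d_k-d_l}$, which are all zero.
So $(f_k)$ is injective. Since $f_i,f_j$ is a regular sequence, this
gives (ii).
\end{proof}

\begin{theorem}\label{thm:slp}
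Let $I\subset R=K[x_1,x_2,x_3]$ be a generic ideal with $r\ge3$.
Then $R/I$ has the SLP with Lefschetz element $x_3$. That is,
$\times x_3^s:(R/I)_{t-s}\to(R/I)_t$ has full rank for all $s$ and $t$.
\end{theorem}

\begin{proof}
Only finitely many pairs $(s,t)$ matter.
The map is surjective in case (i) of Proposition~\ref{prop:three}, and
injective in case (ii).
\end{proof}

We recall two results of Harima and Wachi.

\begin{lemma}[{\cite[Sections 2.3 and 3.4]{HW}}]\label{lem:HW}
Let $A=R/J$ be graded Artinian. Then $\gin(J)$ is almost revlex in each
of the following cases:
\begin{itemize}
\item[(i)] $n=3$ and $A$ has the SLP,
\item[(ii)] $n=4$, $A$ has a symmetric Hilbert function and the SLP with
Lefschetz element $\ell$, and $A/(\ell)$ has the SLP. \qed
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:small}
Let $I\subset K[x_1,\ldots,x_n]$ be generated by $r$ general forms of
arbitrary degrees. If $n\le3$ or $r\le4$, then $\In(I)$ is almost revlex.
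\end{theorem}

\begin{proof}
If $n>r$, then $x_n,\ldots,x_{r+1}$ is a regular sequence on $R/I$.
So $\In(I)$ has the same minimal generators as the initial ideal of the
restriction of $I$ to $K[x_1,\ldots,x_r]$ \cite[Section~15.7]{Eis}.
A larger monomial of the same degree as one of these generators also
involves only $x_1,\ldots,x_r$. Hence we may assume $n\le r$.

For $n\le2$ every strongly stable ideal is almost revlex.
For $n=3$ use Theorem~\ref{thm:slp} and Lemma~\ref{lem:HW} (i).
Let $n=r=4$. Monomial complete intersections have the SLP
\cite{Sta,Wat}. By a change of coordinates and semicontinuity, $x_4$ is a
Lefschetz element of $R/I$. The Hilbert function of $R/I$ is symmetric,
and $R/(I+(x_4))$ has the SLP by Theorem~\ref{thm:slp}.
Thus Lemma~\ref{lem:HW} (ii) applies.
\end{proof}

\section{Generic ideals in $K[x_1,\ldots,x_n]$ and almost revlex ideals}
\label{sec:nvar}

For $n\ge4$, Lefschetz properties and the Hilbert function do not
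determine the generic initial ideal \cite{HW,CP}.
We therefore extend Theorem~\ref{thm:rank} from the set of monomials not
divisible by $x_n^s$ to an arbitrary revlex segment.
The goal is Theorem~\ref{thm:nvar}.

\subsection{Two consecutive powers of $x_n$}

A revlex segment lies between the sets attached to two consecutive powers
of $x_n$. We need a form of Proposition~\ref{prop:key} that treats both
powers with the same constant.

\begin{proposition}\label{prop:two}
Let $J\subset R$ be a graded ideal, $e\ge0$, $s\ge1$ and
$t\ge2e+5(n-1)$. There is a real number $c>0$ such that
\[
 D^{s+1}_J(t)\le c\,H^{s+1}_J(e),\qquad
 N^s_t-D^s_J(t)\ge c\,\bigl(N^s_e-H^s_J(e)\bigr).
\]
\end{proposition}

\begin{proof}
Fix $T=t-l$ with $0\le l\le n-2$, so that $T\ge2e+4(n-1)+1$.
We use the notation of Lemma~\ref{lem:coupling}, and put
$\gamma_k=\delta_k(a_k)$, $W=\sum_{k<s}w_k$ and $V=\sum_{i<s}v_i$.
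It suffices to find $c_l>0$ with
\begin{equation}\label{eq:goal}
 \sum_{k\le s}w_k\gamma_k\le c_lH^{s+1}_J(e),\qquad
 \sum_{k<s}w_k(1-\gamma_k)\ge c_l\bigl(N^s_e-H^s_J(e)\bigr).
\end{equation}
Indeed, $c=\sum_l\binom{n-2}{l}c_l$ then works by
Lemma~\ref{lem:parity}. Note that $w_s\le W/s$.

First let $s\ge e+2$. Put $\alpha=H_J(e)/N_e$,
$\beta=H_J(e+1)/N_{e+1}$ and $\eta=w_s/W$.
Apply \eqref{eq:coupling} with $j=0$ and with $e+1$ in place of $e$, for
$s+1$ and for $s$. We obtain
\[
 \sum_{k\le s}w_k\gamma_k\le(1+\eta)W\beta,\qquad
 \sum_{k<s}w_k(1-\gamma_k)\ge W(1-\beta).
\]
As $\eta e\le1$, Lemma~\ref{lem:growth} gives
$(1+\eta)\beta\le(1+\eta\beta)\alpha$, or equivalently
$1-\beta\ge(1+\eta\beta)(1-\alpha)$.
So \eqref{eq:goal} holds with $c_l=(1+\eta\beta)W/N_e$.

Now let $s\le e+1$. Define $\eta$ by $1+\eta=(1+w_s/W)/(1+v_s/V)$.
Since $v_k/w_k$ is non-increasing, $\eta\ge0$. Moreover
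\[
 \eta\le\frac{w_s}{W}-\frac{v_s}{V}
 \le\frac1s\Bigl(1-\frac{v_s}{v_0}\Bigr)\le\frac{n-1}{e+1}.
\]
The last step is immediate for $n=2$, and follows from
$v_s/v_0=\prod_{p=1}^{n-2}\bigl(1-\frac{s}{e+p}\bigr)$ for $n\ge3$.
Put $\mu=\gamma_s$, and for $i\le e$ put
\[
 \alpha_i=\delta_i(e-i),\qquad\beta_i=\delta_i(e-i+n-1).
\]
Lemma~\ref{lem:growth}, applied to $J^{[i]}$, gives
\begin{equation}\label{eq:boost}
 \alpha_i\ge\frac{(1+\eta)\beta_i}{1+\eta\beta_i}
 \ge\frac{\beta_i+\eta\min\{\beta_i,\mu\}}{1+\eta\mu}.
\end{equation}
The second inequality holds because the last expression, as a function of
$\mu\ge0$, is largest at $\mu=\beta_i$.
By \eqref{eq:coupling} with $j=n-1$, for $s$ and for $s+1$, any
non-decreasing functions $g$ and $h$ satisfy
\begin{equation}\label{eq:both}
 \sum_{k<s}w_kg(\gamma_k)+\sum_{k\le s}w_kh(\gamma_k)\le
 \frac WV\Bigl(\sum_{i<s}v_ig(\beta_i)
 +(1+\eta)\sum_{i\le s}v_ih(\beta_i)\Bigr).
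\end{equation}
Set $c_l=(1+\eta\mu)W/V$.

Take $g(y)=\max\{y-\mu,0\}$ and $h(y)=\min\{y,\mu\}$.
Then $g\ge0$ and $g(\gamma_s)=0$, so \eqref{eq:both} and \eqref{eq:boost}
yield
\[
 \sum_{k\le s}w_k\gamma_k\le
 \frac WV\sum_{i\le s}v_i\bigl(\beta_i+\eta\min\{\beta_i,\mu\}\bigr)
 \le c_l\sum_{i\le s}v_i\alpha_i .
\]
Next take $g(y)=\max\{y,\mu\}-1$ and $h(y)=\min\{y,\mu\}-\mu$.
Then $h\le0$ and $h(\gamma_s)=0$, so
\begin{align*}
 \sum_{k<s}w_k(\gamma_k-1)
 &\le\frac WV\sum_{i<s}v_i
 \bigl(\beta_i+\eta\min\{\beta_i,\mu\}-1-\eta\mu\bigr)\\
 &\le c_l\sum_{i<s}v_i(\alpha_i-1).
\end{align*}
These are the two inequalities in \eqref{eq:goal}.
\end{proof}

\subsection{Standard monomials in revlex segments}

\begin{definition}
A {\it segment} of degree $t$ is a set $C$, possibly empty, that consists
of the $|C|$ largest monomials of degree $t$.
Let $\partial_eC$ be the set of monomials of degree $e$ that divide some
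member of $C$. Put
\[
 \chi(C)=|C|-\sum_{i=1}^r|\partial_{t-d_i}C|,\qquad
 \chi^*(C)=\max_{C'\subseteq C}\chi(C'),
\]
where $C'$ runs over segments. Note that $\chi^*(C)\ge\chi(\emptyset)=0$.
Let $L(C)\subset R_t^*$ be the space of functionals that vanish on all
monomials outside $C$.
\end{definition}

\begin{proposition}\label{prop:segment}
Let $n\ge1$, and let $C$ be a segment of degree $t\le2d_1-5(n-1)$.
Let $Y\subset L(C)$ be an irreducible variety, and $J$ the annihilator of
a general point $\phi\in Y$. Then
\[
 \dim Y-\sum_iH_J(t-d_i)\le\chi^*(C).
\]
\end{proposition}

\begin{proof}
We may assume $\phi\ne0$ and omit the indices with $d_i>t$.
We use induction on $n$. If $n=1$, then $C=\{x_1^t\}$, $\dim Y\le1$ and
$H_J(t-d_i)=1$, so the left-hand side is at most $\chi(C)$.

Let $n\ge2$, and let $s$ be the largest exponent of $x_n$ in $C$.
Then $C=C^s\cup x_n^s\Cbar$, where $C^s$ consists of all monomials of
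degree $t$ not divisible by $x_n^s$, and $\Cbar$ is a segment of degree
$t-s$ in $\Rbar$. For every segment $E\subseteq\Cbar$ we have
\[
 \chi(C^s\cup x_n^sE)=\chi(C^s)+\chi(E),\qquad
 \chi(C^s)=N^s_t-\sum_iN^s_{t-d_i}.
\]
Hence $\chi(C^s)+\chi^*(\Cbar)\le\chi^*(C)$.

Since $x_n^{s+1}\in J$, the functional $x_n^s\circ\phi$ lies in
$L(\Cbar)\subset\Rbar_{t-s}^*$, and its annihilator in $\Rbar$ is
$J^{[s]}$. Apply the induction hypothesis to the closure of
$x_n^s\circ Y$. Together with Lemma~\ref{lem:tangent} it gives
\begin{equation}\label{eq:ind}
 \dim Y-\sum_iH_J(t-d_i)\le
 D^s_J(t)-\sum_iH^s_J(t-d_i)+\chi^*(\Cbar).
\end{equation}
This settles the case $s=0$. For $s\ge1$, let $c_i$ be the constant of
Proposition~\ref{prop:two} for $e=t-d_i$.
If $\sum_i1/c_i\ge1$, then
\[
 \dim Y\le D^{s+1}_J(t)\le\sum_iD^{s+1}_J(t)/c_i\le\sum_iH_J(t-d_i),
\]
and we are done because $\chi^*(C)\ge0$. If $\sum_i1/c_i<1$, then
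\[
 \sum_i\bigl(N^s_{t-d_i}-H^s_J(t-d_i)\bigr)\le N^s_t-D^s_J(t).
\]
So the right-hand side of \eqref{eq:ind} is at most
$\chi(C^s)+\chi^*(\Cbar)\le\chi^*(C)$.
\end{proof}

A monomial outside $\In(I)$ is called {\it standard}.

\begin{theorem}\label{thm:nvar}
Let $I\subset K[x_1,\ldots,x_n]$ be a generic ideal.
\begin{itemize}
\item[(i)] Every segment $C$ of degree $t\le2d_1-5(n-1)$ contains exactly
$\chi^*(C)$ standard monomials.
\item[(ii)] $\In(I)$ is almost revlex up to degree $2d_1-5(n-1)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The number of standard monomials in $C$ is the codimension of the
projection of $I_t$ to the span of $C$. It therefore equals
$\dim\{\phi\in L(C)\;;\;\phi(I_t)=0\}$, which is at most $\chi^*(C)$ by
Lemma~\ref{lem:count} and Proposition~\ref{prop:segment}.
For a segment $C'\subseteq C$, the projection of $I_t$ to the span of
$C'$ is spanned by the images of the $uf_i$ with
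$u\in\partial_{t-d_i}C'$. So $C'$ contains at least $\chi(C')$ standard
monomials, which gives the opposite inequality.

(ii) Let $C_u$ denote the segment with smallest member $u$.
By (i), in the given range of degrees,
\begin{equation}\label{eq:record}
 u\text{ is standard}\iff
 \chi(C_u)>\chi(C')\text{ for all segments }C'\subsetneq C_u .
\end{equation}
Let $u$ be a minimal generator of $\In(I)$ of degree $t$ in this range,
and assume that some $v>u$ of degree $t$ is standard.
Write $u=x_lu'$, where $x_l$ is the last variable dividing $u$.
Then $l\ge2$ and $u'$ is standard.
Let $M$ be the set of all monomials of degree $t$ in
$x_1,\ldots,x_{l-1}$. If $v\in M$, strong stability lets us replace $v$
by $x_{l-1}^t$. So we may assume $M\subseteq C_v\subsetneq C_u$.

The segments between $M$ and $C_u$ are the sets $M\cup x_lE$, where
$E\subseteq C_{u'}$ is a segment. The set $\partial_e(M\cup x_lE)$ is
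the disjoint union of $\partial_eM$ and $x_l\partial_{e-1}E$, so
$\chi(M\cup x_lE)=\chi(M)+\chi(E)$.
By \eqref{eq:record} for $u'$, we get $\chi(C_u)>\chi(C')$ whenever
$M\subseteq C'\subsetneq C_u$. In particular $\chi(C_u)>\chi(C_v)$.
By \eqref{eq:record} for $v$, we have $\chi(C_v)\ge\chi(C')$ whenever
$C'\subseteq M$. Hence $u$ is standard by \eqref{eq:record}, a
contradiction.
\end{proof}

\begin{corollary}\label{cor:many}
Put $m=n-1$, and let $I\subset R$ be generated by $r$ general forms of
degree $d\ge5m$. Then $\In(I)$ is almost revlex if
\begin{equation}\label{eq:many}
 r\ge\prod_{l=1}^{m}\Bigl(2+\frac{5m-l}{d-5m+l}\Bigr).
\end{equation}
In particular, for fixed $n$, the Moreno-Soc\'{\i}as conjecture holds for
all but finitely many pairs $(r,d)$ with $r>2^{n-1}$.
It holds for every $d$ when $r\ge\binom{6m}{m}$.
\end{corollary}

\begin{proof}
For $t=2d-5m$ the product equals $N_t/N_{t-d}$.
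So $I_t=R_t$ by Theorem~\ref{thm:rank} with $s>t$, and
Theorem~\ref{thm:nvar} covers all minimal generators of $\In(I)$.
As $d$ increases from $5m$, the product decreases from $\binom{6m}{m}$ to
the limit $2^m$. Thus \eqref{eq:many} holds for all $r>2^m$ once $d$ is
large. Finally, if $r\ge N_d$, then $I=(x_1,\ldots,x_n)^d$ is almost
revlex, and $N_d\le\binom{6m}{m}$ for $d<5m$.
\end{proof}

\section{Hilbert functions of generic ideals}

For Hilbert functions alone, Theorem~\ref{thm:rank} gives a longer range
of degrees than Theorem~\ref{thm:nvar}.
When $n$ is large we can also replace Lemma~\ref{lem:parity} by the
following estimate, and so obtain a range independent of $n$.

\begin{lemma}\label{lem:product}
Let $J\subset R$ be a graded ideal and $a,b\ge0$. Then
\[
 \frac{\dim(J^2)_{a+b}}{N_{a+b}}\ge
 \frac{\dim J_a}{N_a}\cdot\frac{\dim J_b}{N_b}.
\]
\end{lemma}

\begin{proof}
Since $\gin(J)^2\subset\gin(J^2)$, we may assume that $J$ is strongly
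stable. Take independent uniform random numbers
$p_1,\ldots,p_{n-1},\xi_1,\ldots,\xi_{a+b}$ in $[0,1]$, and attach to
$\xi_k$ the variable with index $1+\#\{l\;;\;p_l<\xi_k\}$.
Let $u$ be the product of the first $a$ of these variables, and $v$ the
product of the last $b$. Each of $u$, $v$ and $uv$ is uniformly
distributed among the monomials of its degree, because all interleavings
of the $p_l$ with the relevant $\xi_k$ are equally likely.

The events $u\in J$ and $v\in J$ are increasing in each $p_l$ and each
$-\xi_k$. By Harris's inequality, increasing events in independent
variables are non-negatively correlated (see \cite{EPW}).
Hence $\Pr(uv\in J^2)\ge\Pr(u\in J)\Pr(v\in J)$.
\end{proof}

\begin{theorem}\label{thm:froberg}
Let $I\subset R$ be a generic ideal with $r\ge2$. Then $H_I(t)$ has the
value predicted by Fr\"oberg's conjecture in each of the following cases:
\begin{itemize}
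\item[(i)] $t\le2d_2-n+1$,
\item[(ii)] $t\le2d_1-2-\sqrt{d_1\log_2d_1}$.
\end{itemize}
In particular, Fr\"oberg's conjecture holds in all cases of
Corollary~\ref{cor:many}.
\end{theorem}

\begin{proof}
In both ranges the coefficient of $z^t$ in
$\prod_i(1-z^{d_i})/(1-z)^n$ is
$F_t=N^{d_1}_t-\sum_{i\ge2}N^{d_1}_{t-d_i}$, and working modulo $f_1$
shows that $H_I(t)\ge F_t$. Once $H_I$ vanishes it remains zero.
So it suffices to prove $H_I(t)\le\max\{0,F_t\}$ throughout each range.

(i) Specialize $f_1$ to $x_n^{d_1}$, and apply Theorem~\ref{thm:rank} to
$f_2,\ldots,f_r$.

(ii) Put $d=d_1$, $e=t-d$ and $k=d-e\ge2+\sqrt{d\log_2d}$.
The case $e\le0$ is clear, and the case $k\ge n-1$ is contained in (i).
So let $e\ge1$ and $k<n-1$. Then
\[
 \frac{N_{d-1}}{N_{e+1}}=\prod_{a=e+2}^{d-1}\Bigl(1+\frac{n-1}{a}\Bigr)
 \ge\Bigl(1+\frac kd\Bigr)^{k-2}\ge2^{k(k-2)/d}\ge d\ge e+1 .
\]
Take $Y$ and $J$ from Lemma~\ref{lem:count} with $L=R_t^*$.
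Put $\theta=\dim Y/N_t$, $\delta(a)=H_J(a)/N_a$ and $\beta=\delta(e+1)$.
Since $H_J(d-1)=H_J(e+1)$, we have $\delta(d-1)\le\beta/(e+1)$.
Lemmas~\ref{lem:tangent} and \ref{lem:product}, followed by
Lemma~\ref{lem:growth} with $\eta=1/e$, give
\[
 1-\theta\ge(1-\beta)\Bigl(1-\frac{\beta}{e+1}\Bigr)
 \ge\frac{e(1-\beta)}{e+\beta}\ge1-\delta(e).
\]
As $\delta$ is non-increasing, $H_J(t-d_i)\ge\theta N_{t-d_i}$ for all
$i$. Therefore
$H_I(t)\le\theta\,(N_t-\sum_iN_{t-d_i})=\theta F_t\le\max\{0,F_t\}$.
\end{proof}

\end{document}
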